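\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}_\theta}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title[A speed limit for free-energy dissipation]{A speed limit for free-energy dissipation:\\ the Lifshitz--Allen--Cahn bound holds at every subcritical temperature}
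\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cool a magnet abruptly below its critical temperature and it falls apart into domains, which then grow. Physicists have known for sixty years how fast: at time $t$ the domains have size $t^{1/2}$, and the free energy stored in their walls is of order $t^{-1/2}$. For Ising Glauber dynamics, K\"oppl and Steenbeck recently proved that this free energy does tend to zero. But how quickly can it do so? We prove that the predicted law is a speed limit. In every dimension $d\ge2$ and at every subcritical temperature, the excess free energy after a symmetric quench is at least $t^{-1/2}$, up to logarithms, at some time in every late window $[T,T^2]$. In the plane the same exponent bounds the density of domain walls, as measured by the spin--spin correlation. For a general ergodic initial law, faster dissipation forces convergence to a pure phase. The tool is a \emph{mobility inequality}, which expresses that a state with little excess free energy has few walls to move.
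\end{abstract}
\maketitle

\section{The problem of the speed of free-energy dissipation}

Reversible dynamics of infinite spin systems come with a free energy $F$, which decreases along the orbits $t\mapsto\mu_t:=\mu S_t$ of the semigroup $S_t=\e^{t\gen}$. Write $h(\mu)=F(\mu)-\min_\nu F(\nu)$ for the \emph{excess free energy}. Its decrease is measured by a non-negative \emph{entropy production} $\sigma$ through the de Bruijn-type inequality
\begin{equation}\label{eq:debruijn}
h(\mu_t)+\int_s^t\sigma(\mu_r)\dd r\le h(\mu_s),\qquad 0\le s\le t .
\end{equation}
These ideas go back to Holley \cite{Hol71}. Only recently did K\"oppl and Steenbeck \cite{KS26} show, by means of a coarse modified log-Sobolev inequality, that $h(\mu_t)\to0$ for Ising Glauber dynamics at every positive temperature. They leave the true rate of this convergence open.

In the regime of phase coexistence the rate is a classical subject in physics. In a \emph{symmetric quench} one starts from independent fair spins. The system soon orders locally, but neither phase can win, and a mosaic of domains of some typical size $L(t)$ forms. The excess free energy sits in the walls between them, and the walls move by curvature. This leads to the \emph{Lifshitz--Allen--Cahn law}
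\begin{equation}\label{eq:LAC}
L(t)\approx t^{1/2},\qquad h(\mu_t)\approx L(t)^{-1}\approx t^{-1/2},
\end{equation}
cf.~\cite{Lif62,AC79,Bra94}.

The rigorous work around \eqref{eq:LAC} concerns situations in which one phase does win. For a single droplet at zero temperature the exponent has been confirmed, cf.~\cite{CSS95,CMST11,LST14}. At positive temperature there are bounds on the relaxation in a box with plus boundary, from below in \cite{BM02} and from above, in the plane, in \cite{LMST13,GG26}. Strongly biased quenches in the plane are treated in \cite{GS26}. For the symmetric quench we know of no lower bound on $h(\mu_t)$ better than $t^{-1-o(1)}$, which merely reflects that information travels at finite speed.

We prove one half of \eqref{eq:LAC}: the free energy cannot be dissipated faster than predicted. The model for a result of this kind is the theorem of Kohn and Otto \cite{KO02} on the Cahn--Hilliard equation, which also combines a dissipation inequality with an average over time. Their argument rests on conservation of mass. Conservation provides a negative Sobolev norm whose growth is controlled by the dissipation, and it prevents the system from simply settling into one phase. Glauber dynamics conserves nothing, so both roles have to be recast.

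The second role will be played by ergodicity. At each finite time, very distant regions are uncorrelated, whereas any two given regions eventually lie in the same phase. So however long we wait, some two-point function still has to travel all the way from $0$ to $1$. For the first role we introduce the following notion.

\begin{definition}[Meta-definition of mobility inequality]\label{def:mobility}
An observable $g$ satisfies a \emph{mobility inequality} with constants $(M,\epsilon)$ if, for all admissible distributions $\mu$,
\begin{equation}\label{eq:mobility}
\big|\mu[\gen g]\big|\le M\sqrt{\big(h(\mu)+\epsilon\big)\,\sigma(\mu)} .
\end{equation}
\end{definition}

A bound by a multiple of $\sqrt{\sigma(\mu)}$ holds for every local observable. The point of \eqref{eq:mobility} is the additional factor $\sqrt{h(\mu)+\epsilon}$. Its geometric prototype is the Cauchy--Schwarz inequality: walls of area $a$ moving with velocity $v$ sweep volume at rate $\int|v|\le(a\int v^2)^{1/2}$. Two things make the definition useful:
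\begin{enumerate}
\item in our concrete setting it holds for the two-point function of the local phase, with constants that do not depend on the distance between the two points;
\item it freezes the observable for a time of order $h^{-2}$, as we show now.
\end{enumerate}

\begin{theorem}[Meta-theorem: mobility inequality $\Rightarrow$ diffusive freezing]\label{thm:meta}
Assume \eqref{eq:debruijn} and \eqref{eq:mobility}. Then
\begin{align}
\big|\mu_t[g]-\mu_s[g]\big|&\le M\sqrt{t-s}\,\big(h(\mu_s)+\epsilon\big), && 0\le s\le t,\label{eq:freeze}\\
\big|\mu_t[g]-\mu_{2s}[g]\big|&\le 2M\int_s^t\frac{h(\mu_r)+\epsilon}{\sqrt r}\dd r, && 0<2s\le t.\label{eq:length}
\end{align}
\end{theorem}
\begin{proof}
The function $r\mapsto h(\mu_r)$ is non-increasing and $\int_s^t\sigma(\mu_r)\dd r\le h(\mu_s)$. Hence
\[
\big|\mu_t[g]-\mu_s[g]\big|\le M\sqrt{h(\mu_s)+\epsilon}\int_s^t\sqrt{\sigma(\mu_r)}\dd r
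\le M\sqrt{h(\mu_s)+\epsilon}\,\sqrt{(t-s)\,h(\mu_s)},
\]
which gives \eqref{eq:freeze}. For \eqref{eq:length}, cut $[2s,t]$ into the intervals $[u,\min\{2u,t\}]$ with $u=2s,4s,8s,\dots$ and $u\le t$. By \eqref{eq:freeze}, such an interval contributes at most $M\sqrt u\,(h(\mu_u)+\epsilon)$. Since $\int_{u/2}^ur^{-1/2}\dd r\ge\sqrt u/2$, this is at most $2M\int_{u/2}^u(h(\mu_r)+\epsilon)r^{-1/2}\dd r$.
\end{proof}

\begin{remark}
The integral in \eqref{eq:length} bounds the length of the orbit, as in \L ojasiewicz's convergence argument for gradient flows. We use that argument backwards. An orbit that can never stop travelling has infinite length, so $h(\mu_t)/\sqrt t$ cannot be much smaller than $1/t$ at all times. Without the factor $\sqrt{h+\epsilon}$ in \eqref{eq:mobility}, the same reasoning would only exclude decay faster than $t^{-1}$.
\end{remark}

The rest of this note carries out this programme for Ising Glauber dynamics.

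\section{Main results in the concrete setting of Ising Glauber dynamics}

Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:results} states the results. The mobility inequality is proved in Section~\ref{sec:mobility}. We draw its consequences for the free energy in Section~\ref{sec:speed} and for the spin correlations in Section~\ref{sec:walls}.

\subsection{Setting and notation}\label{sec:setting}

Throughout, $d\ge2$ and $\beta>\beta_c(d)$ are fixed. Constants $C<\infty$ depend only on $d$ and $\beta$ and may change from line to line. Distances and diameters refer to the supremum norm $|\cdot|$. We write $\Lambda_n(x)=\{y\in\Z^d:|y-x|\le n\}$ and $\Lambda_n=\Lambda_n(0)$.

\subsubsection{The Ising Glauber semigroup}
Let $\Omega=\{\pm1\}^{\Z^d}$, let $\omega^x$ be the configuration $\omega$ flipped at $x$, and put $\nabla_xg(\omega)=g(\omega^x)-g(\omega)$. As in \cite{KS26}, the generator is
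\[
\gen g=\sum_{x\in\Z^d}c(x,\cdot)\,\nabla_xg,\qquad c(x,\omega)=\exp\Big(-\beta\sum_{y\sim x}\omega_x\omega_y\Big).
\]
The dynamics is reversible for the plus and minus phases $\mu^+$ and $\mu^-$. Their magnetizations are $\pm m_*$ with $m_*>0$. The set of translation-invariant probability measures on $\Omega$ is denoted by $\cP$.

We use the standard graphical construction, cf.~\cite{Lig85}. It produces the state $X_t^\eta(\cW)$ at time $t$ from the initial configuration $\eta$ and an i.i.d.\ family $\cW=(\cW_x)_{x\in\Z^d}$ of marked Poisson clocks, the \emph{noise}. The construction commutes with translations and is non-decreasing in $\eta$. It also has a finite speed of propagation:
\begin{itemize}
\item[(FS)] There is $A=A(d,\beta)$ with the following property. For all $t\ge1$ and $x\in\Z^d$ there is an event of probability at least $1-\e^{-t}$, determined by the noise in $\Lambda_{At}(x)$, on which $X_t^\eta(\cW)(x)$ depends only on the restrictions of $\eta$ and $\cW$ to $\Lambda_{At}(x)$.
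\end{itemize}

\subsubsection{Free energy and entropy production}
Let $I_\Lambda(\mu\,|\,\nu)$ be the relative entropy of the marginals on $\Lambda$. For $\mu\in\cP$ the excess free energy is
\begin{equation}\label{eq:h}
h(\mu)=\lim_{n\to\infty}\frac{I_{\Lambda_n}(\mu\,|\,\mu^+)}{|\Lambda_n|}=H(\mu)-s(\mu)+P .
\end{equation}
Here $H(\mu)=-\frac\beta2\sum_{x\sim0}\mu[\omega_0\omega_x]$ is the specific energy, $s(\mu)$ is the specific entropy and $P$ is the pressure. The functional $h$ is bounded and lower semicontinuous, and it vanishes exactly on the translation-invariant Gibbs measures \cite[Chapter 15]{Geo11}. These are the mixtures of $\mu^+$ and $\mu^-$, see \cite{Bod06,Rao20}.

Let $\rho_x=c(x,\cdot)\mu$, and let $\rho_x'$ be the image of this finite measure under $\omega\mapsto\omega^x$. The entropy production per site is
\[
\sigma(\mu)=\int\log\frac{\mathrm d\rho_x}{\mathrm d\rho_x'}\dd\rho_x\in[0,\infty],
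\]
with the value $\infty$ unless $\rho_x\ll\rho_x'$. For $\mu\in\cP$ it does not depend on $x$. With these definitions \eqref{eq:debruijn} holds for every $\mu\in\cP$, see \cite{Han96,KS26}.

\subsection{Main results}\label{sec:results}

We call $\mu\in\cP$ a \emph{symmetric quench} if it is invariant under $\omega\mapsto-\omega$ and has a finite range of dependence. The main example is the law of independent fair spins. Set
\[
\gamma=\frac{3d-1}{2}.
\]

\begin{theorem}[Lifshitz--Allen--Cahn bound at all subcritical temperatures]\label{thm:speed}
There is $c_1=c_1(d,\beta)>0$ such that, for every symmetric quench $\mu$ and all sufficiently large $T$,
\[
\int_T^{T^2}\frac{h(\mu_t)}{\sqrt t}\dd t\ge\frac{c_1}{(\log T)^{\gamma}} .
\]
\end{theorem}

\begin{corollary}[No faster power law]\label{cor:speed}
For every symmetric quench and all sufficiently large $T$ there is $t\in[T,T^2]$ with
\begin{equation}\label{eq:goodtime}
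h(\mu_t)\ge c_1\,t^{-1/2}(\log t)^{-\gamma-1}.
\end{equation}
Moreover, for every $a>0$ the set of times at which $h(\mu_t)\ge t^{-1/2-a}$ has positive lower logarithmic density.
\end{corollary}

The free energy contains an entropy, and simulations usually record correlation functions instead. Define
\[
\kappa_R(\mu)=\max_{|z|\le R}\big(m_*^2-\mu[\omega_0\omega_z]\big)_+ .
\]
This vanishes for every mixture of $\mu^+$ and $\mu^-$, by the FKG inequality. For a mosaic with domains of size $L\gg R$ one expects $\kappa_R\approx R/L$, which is known as Porod's law. So the next theorem says that the domain size, measured through the density of walls, is at most $t^{1/2+o(1)}$ at the times in question.

\begin{theorem}[Density of domain walls in the plane]\label{thm:walls}
Let $d=2$, let $\mu$ be a symmetric quench and let $a\in(0,1)$. For all sufficiently large $T$ there is $t\in[T,T^2]$ with
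\[
\kappa_{t^a}(\mu_t)\ge t^{-1/2-a}.
\]
\end{theorem}

Without symmetry there can be no unconditional lower bound, since one may start in a pure phase. It turns out that, for ergodic initial laws, ending up in a pure phase is the only way to beat the speed limit. No mixing assumption is needed.

\begin{theorem}[Fast dissipation forces phase selection]\label{thm:selection}
Let $\mu\in\cP$ satisfy
\begin{equation}\label{eq:fast}
\int_2^\infty\frac{h(\mu_t)}{\sqrt t}\,(\log t)^{\gamma}\dd t<\infty .
\end{equation}
Then $\mu_t$ converges weakly to a Gibbs measure as $t\to\infty$. If $\mu$ is ergodic, the limit is $\mu^+$ or $\mu^-$.
\end{theorem}

\begin{remark}
The exponent $1/2$ is the predicted one, but we do not prove all of \eqref{eq:LAC}. We obtain no matching upper bound on $h(\mu_t)$. As in \cite{KO02}, our lower bound is an average over time, and we do not show that \eqref{eq:goodtime} holds at every large time. The powers of the logarithm have not been optimized.
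\end{remark}

\begin{remark}
Corollary~\ref{cor:speed} limits the constants in the coarse modified log-Sobolev inequality $\sigma\ge\delta(\epsilon)(h-\epsilon)$ of \cite{KS26}. Together with \eqref{eq:debruijn}, that inequality gives $h(\mu_t)\le\epsilon+C\e^{-\delta(\epsilon)t/2}$. If one could take $\delta(\epsilon)=\epsilon^\vartheta$ for all small $\epsilon$, then $h(\mu_t)\le t^{-1/\vartheta+o(1)}$ would follow. Hence $\vartheta\ge2$ is necessary, in every dimension and at every subcritical temperature.
\end{remark}

\subsection{Proof of the mobility inequality}\label{sec:mobility}

We need an observable that reads off the local phase and hardly reacts to spin flips inside a phase. A test function of this nature was used by Bodineau and Martinelli \cite{BM02} for their bounds in a box with plus boundary. We build ours from the Edwards--Sokal bonds. These bonds are only a device for inspecting a spin configuration, and they play no part in the dynamics.

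Let $p=1-\e^{-2\beta}$. For $\omega\in\Omega$, let $\bP_\omega$ be the law under which each edge $xy$ of $\Z^d$ is open with probability $p\one\{\omega_x=\omega_y\}$, independently of the others. Spins are constant along open paths. A \emph{crossing} of a box is an open path inside the box that joins two opposite faces. The \emph{colour} of $\Lambda_k(y)$ is
\[
\chi_k(y)=\one\{\Lambda_k(y)\text{ has a crossing with spin }+\}-\one\{\Lambda_k(y)\text{ has a crossing with spin }-\}.
\]
The box $\Lambda_k(y)$ is \emph{good} if the edges inside it form an open cluster that meets all $2d$ faces and contains every open path in $\Lambda_k(y)$ of diameter at least $k/2$. We call this its \emph{big cluster}. Otherwise the box is \emph{bad}. The colour of a good box is the spin of its big cluster. Averaging over the bonds gives local functions of $\omega$,
\[
\phi_k(\omega)=\bE_\omega[\chi_k(0)],\qquad g_{k,y}(\omega)=\bE_\omega[\chi_k(0)\chi_k(y)],\qquad b_{k,y}(\omega)=\bP_\omega(\Lambda_k(y)\text{ is bad}),
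\]
and we abbreviate $b_k=b_{k,0}$. Note that $\phi_k$ is odd and depends only on the spins in $\Lambda_k$. If $|y|>2k$, then $g_{k,y}$ is the product of $\phi_k$ and its translate by $y$.

If $\omega$ has law $\mu^+$, then the bonds have the law $\Phi$ of the wired random-cluster measure. In this coupling there is an infinite open cluster, and its spin is $+$. Conditionally on the edges not inside a given box, $\Phi$ is a random-cluster measure on that box with some boundary condition. See \cite[Chapter 4]{Gri06} for these facts. Our main equilibrium input is Pisztora's coarse-graining estimate: there are $c_0>0$ and $k_0\ge4$ such that, for all $k\ge k_0$, almost surely
\begin{equation}\label{eq:pisztora}
\Phi\big(\Lambda_k\text{ is bad}\,\big|\,\text{the edges not inside }\Lambda_{2k}\big)\le\e^{-2c_0k}.
\end{equation}
For $d\ge3$ this follows from \cite{Pis96} together with Bodineau's theorem \cite{Bod05} that the slab threshold equals $\beta_c$, cf.~\cite{DGR20}. For $d=2$ see \cite{CM04}.

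\begin{theorem}[Mobility inequality at all subcritical temperatures]\label{thm:mobility}
For all $k\ge k_0$ and $y\in\Z^d$, the observables $\phi_k$ and $g_{k,y}$ satisfy \eqref{eq:mobility} for all $\mu\in\cP$, with
\[
M=Ck^{\gamma},\qquad\epsilon=\e^{-c_0k}.
\]
\end{theorem}

The proof splits into three lemmas. The first is a Cauchy--Schwarz estimate of a familiar type, cf.~\cite{HS77} and the classical speed limits of \cite{SFS18}.

\begin{lemma}[Currents are controlled by entropy production]\label{lem:current}
For every $\mu\in\cP$ and every local function $g$,
\[
\big|\mu[\gen g]\big|\le\sqrt{\sigma(\mu)}\,\sum_{x\in\Z^d}\mu\big[c(x,\cdot)(\nabla_xg)^2\big]^{1/2}.
\]
\end{lemma}

\begin{lemma}[Colours change only through bad boxes]\label{lem:colour}
Let $k\ge k_0$ and $x,y\in\Z^d$. The following bounds hold pointwise on $\Omega$.
\begin{enumerate}
\item[(a)] $|\nabla_x\phi_k|\le C\one_{\Lambda_k}(x)\,b_k$ and $|\nabla_xg_{k,y}|\le C\one_{\Lambda_k}(x)\,b_k+C\one_{\Lambda_k(y)}(x)\,b_{k,y}$.
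\item[(b)] $1-g_{k,y}\le2\sum_{z\in\Gamma}b_{k,z}$ for every nearest-neighbour path $\Gamma$ from $0$ to $y$.
\item[(c)] If $k\le k'\le2k$, then $|\phi_k-\phi_{k'}|\le2(b_k+b_{k'})$ and
\[
|g_{k,y}-g_{k',y}|\le2(b_k+b_{k'}+b_{k,y}+b_{k',y}).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Bad boxes cost free energy]\label{lem:bad}
For all $k\ge k_0$ and $\mu\in\cP$,
\[
\mu[b_k]\le Ck^{d-1}\big(h(\mu)+\e^{-c_0k}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mobility}]
Let $g$ be $\phi_k$ or $g_{k,y}$. At most $2|\Lambda_k|$ sites $x$ contribute to the sum in Lemma~\ref{lem:current}. The rates are bounded, $b_k^2\le b_k$, and $\mu[b_{k,y}]=\mu[b_k]$. So by Lemma~\ref{lem:colour}(a), each site contributes at most $C\mu[b_k]^{1/2}$. Lemma~\ref{lem:bad} now gives
\[
\big|\mu[\gen g]\big|\le Ck^d\sqrt{\sigma(\mu)\,\mu[b_k]}\le Ck^{d+(d-1)/2}\sqrt{\big(h(\mu)+\e^{-c_0k}\big)\,\sigma(\mu)} .\qedhere
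\]
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:current}]
We may assume $\sigma(\mu)<\infty$. Fix $x$, and let $f,f'$ be the densities of $\rho_x,\rho_x'$ with respect to $\rho=\rho_x+\rho_x'$. The two measures have the same mass, and $f\log(f/f')\ge2f-2\sqrt{ff'}$. Therefore
\[
\sigma(\mu)\ge\int\big(\sqrt f-\sqrt{f'}\big)^2\dd\rho .
\]
The function $\nabla_xg$ changes sign under the flip at $x$. Hence
\[
\int\nabla_xg\dd\rho_x=\frac12\int\nabla_xg\,\big(\sqrt f-\sqrt{f'}\big)\big(\sqrt f+\sqrt{f'}\big)\dd\rho .
\]
Apply the Cauchy--Schwarz inequality and use
\[
\int(\nabla_xg)^2\big(\sqrt f+\sqrt{f'}\big)^2\dd\rho\le2\int(\nabla_xg)^2\dd(\rho_x+\rho_x')=4\int(\nabla_xg)^2\dd\rho_x .
\]
Summing over $x$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colour}]
(a) Couple bond configurations $\zeta$ and $\zeta'$ with laws $\bP_\omega$ and $\bP_{\omega^x}$ so that they agree on all edges not containing $x$. Let $\zeta^0$ be obtained from either of them by closing the edges at $x$. Under $\bP_\omega$, the edges at $x$ are all closed with probability at least $(1-p)^{2d}$, independently of the other edges. Consequently,
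\[
\Pp\big(\Lambda_k(y)\text{ is bad in }\zeta^0\big)\le(1-p)^{-2d}\,b_{k,y}(\omega).
\]
If $x\notin\Lambda_k(y)$, then $\chi_k(y)$ obviously takes the same value for $(\omega,\zeta)$ and $(\omega^x,\zeta')$. We claim that this is also true if $x\in\Lambda_k(y)$ and the box is good in $\zeta^0$.

Indeed, the big cluster of $\zeta^0$ does not contain the isolated site $x$, so its spin is the same in $\omega$ and $\omega^x$. All other clusters of $\zeta^0$ in the box have diameter less than $k/2$. Opening edges at $x$ either enlarges the big cluster or creates a separate cluster of diameter less than $k+2<2k$, which contains no crossing. So in both $\zeta$ and $\zeta'$ the box has crossings, and all of them carry the spin of the big cluster. This proves the claim. Both bounds in (a) follow, because colours take values in $[-1,1]$.

(b) Suppose that $z\sim z'$ and that $\Lambda_k(z)$ and $\Lambda_k(z')$ are good. The big cluster of $\Lambda_k(z)$ contains a crossing in the direction of $z'-z$. A piece of this crossing of diameter at least $2k-1$ lies in $\Lambda_k(z')$, and thus in the big cluster of that box. So the two boxes have the same colour. If all boxes $\Lambda_k(z)$ with $z\in\Gamma$ are good, it follows that $\chi_k(0)\chi_k(y)=1$. A union bound gives (b).

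(c) A crossing of $\Lambda_k(y)$ has diameter $2k\ge k'/2$. Hence, if $\Lambda_k(y)$ and $\Lambda_{k'}(y)$ are both good, they have the same colour. A union bound gives (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
Consider the sites $z\in(4k+1)\Z^d$ with $\Lambda_{2k}(z)\subset\Lambda_n$. Let $j_n$ be their number, so that $j_n/|\Lambda_n|\to(4k+1)^{-d}$. Let $N$ count those $z$ for which $\Lambda_k(z)$ is bad. The boxes $\Lambda_{2k}(z)$ are disjoint, so we may apply \eqref{eq:pisztora} to one of them at a time. With $\lambda=c_0k$ this gives
\[
\Phi\big[\e^{\lambda N}\big]\le\big(1+\e^{\lambda}\e^{-2c_0k}\big)^{j_n}\le\exp\big(j_n\e^{-c_0k}\big).
\]
The function $\omega\mapsto\bE_\omega[N]$ depends only on the spins in $\Lambda_n$, and its $\mu$-expectation is $j_n\mu[b_k]$. The entropy inequality followed by Jensen's inequality yields
\[
\lambda j_n\,\mu[b_k]\le I_{\Lambda_n}(\mu\,|\,\mu^+)+\log\mu^+\big[\e^{\lambda\bE_\omega[N]}\big]\le I_{\Lambda_n}(\mu\,|\,\mu^+)+j_n\e^{-c_0k}.
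\]
Divide by $\lambda j_n$ and let $n\to\infty$.
\end{proof}

\subsection{Proof of the speed limit and of phase selection}\label{sec:speed}

By Lemmas~\ref{lem:colour}(b) and~\ref{lem:bad}, every $\nu\in\cP$ satisfies
\begin{equation}\label{eq:order}
1-\nu[g_{k,y}]\le C(|y|+1)\,k^{d-1}\big(h(\nu)+\e^{-c_0k}\big).
\end{equation}
In words, the local phases are aligned up to distances of about $1/h(\nu)$.

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Let $J$ denote the integral in the statement, and choose
\[
k=\lceil3c_0^{-1}\log T\rceil,\qquad y=\lceil(4A+1)T\rceil e_1,\qquad g=g_{k,y}.
\]
Then $\e^{-c_0k}\le T^{-3}$. We follow $\mu_t[g]$ from time $2T$ to time $T^2$.

\emph{At time $2T$ the two boxes are uncorrelated.} For large $T$ we have $|y|>2k$, so $g$ is the product of $\phi_k$ and its translate. By (FS), outside an event of probability $2|\Lambda_k|\e^{-2T}$, the values of these two factors at time $2T$ are functions of the initial spins and the noise in $\Lambda_{k+2AT}$ and $\Lambda_{k+2AT}(y)$, respectively. For large $T$ the distance between these boxes exceeds the range of dependence of $\mu$. Moreover $\mu_{2T}[\phi_k]=0$, since $\phi_k$ is odd and $\mu_{2T}$ is symmetric. Hence
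\[
\big|\mu_{2T}[g]\big|\le Ck^d\e^{-2T}.
\]

\emph{At time $T^2$ they are aligned.} Monotonicity of $h(\mu_t)$ gives $J\ge2(T-\sqrt T)\,h(\mu_{T^2})\ge T\,h(\mu_{T^2})$ for $T\ge4$. So \eqref{eq:order} yields
\[
1-\mu_{T^2}[g]\le Ck^{d-1}\big(J+T^{-2}\big).
\]

\emph{In between, little can happen.} Theorem~\ref{thm:mobility} and \eqref{eq:length}, with $s=T$ and $t=T^2$, give
\[
\big|\mu_{T^2}[g]-\mu_{2T}[g]\big|\le Ck^{\gamma}\big(J+T^{-2}\big).
\]

Adding the three estimates, we obtain $1\le Ck^\gamma J+o(1)$ as $T\to\infty$. Since $k\le C\log T$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:speed}]
We have $\int_T^{T^2}t^{-1}\dd t=\log T$. By Theorem~\ref{thm:speed}, some $t\in[T,T^2]$ therefore satisfies $\sqrt t\,h(\mu_t)\ge c_1(\log T)^{-\gamma-1}$, which implies \eqref{eq:goodtime}.

For large $T$, such a time has $h(\mu_t)\ge t^{-(1+a)/2}$. By monotonicity, $h(\mu_s)\ge s^{-1/2-a}$ for all $s\in[t^{(1+a)/(1+2a)},t]$. This interval lies in $[1,T^2]$ and has logarithmic length at least $\frac a{1+2a}\log T$. So the lower logarithmic density is at least $a/(2+4a)$.
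\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
We let the size of the boxes grow with time. Fix an integer $K\ge k_0$ with $\e^{-c_0K}\le1/4$. For $j\ge1$ and $t\in[2^j,2^{j+1})$ put $k(t)=Kj$, and define
\[
G(t)=\mu_t\big[\phi_{k(t)}\big],\qquad G_y(t)=\mu_t\big[g_{k(t),y}\big],\qquad w_j=j^\gamma2^{j/2}\big(h(\mu_{2^j})+4^{-j}\big).
\]
By \eqref{eq:fast} and monotonicity, $\sum_jw_j<\infty$. In particular $k(t)^{d-1}h(\mu_t)\to0$.

\emph{Step 1: convergence, uniformly in $y$.} By Theorem~\ref{thm:mobility} and \eqref{eq:freeze}, each of the functions $G$ and $G_y$ oscillates by at most $Cw_j$ on $[2^j,2^{j+1})$. At time $2^{j+1}$ the box size changes from $Kj$ to $K(j+1)\le2Kj$. By Lemmas~\ref{lem:colour}(c) and~\ref{lem:bad}, the resulting jump is at most $Cj^{d-1}(h(\mu_{2^j})+4^{-j})\le Cw_j$. So all these functions converge as $t\to\infty$. At time $2^j$ they are within
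\[
W_j:=C\sum_{i\ge j}w_i
\]
of their limits, and $W_j\to0$ does not depend on $y$. Call $v$ the limit of $G$. By \eqref{eq:order}, the limit of $G_y$ is $1$ for each fixed $y$. Consequently,
\begin{equation}\label{eq:LRO}
G_y(2^j)\ge1-W_j\qquad\text{for all }y\in\Z^d\text{ and }j\ge1 .
\end{equation}

\emph{Step 2: identification of the limit.} Let $\nu$ be a weak limit point of $(\mu_t)$ as $t\to\infty$. Lower semicontinuity gives $h(\nu)=0$, so $\nu=\lambda\mu^++(1-\lambda)\mu^-$ for some $\lambda\in[0,1]$. Fix $n\ge k_0$. For large $t$, connect $n$ to $k(t)$ through the box sizes $n,2n,4n,\dots,k(t)$, with consecutive ratios at most $2$. Lemmas~\ref{lem:colour}(c) and~\ref{lem:bad} give
\[
\big|\mu_t[\phi_n]-G(t)\big|\le Ck(t)^{d-1}h(\mu_t)+C\sum_{i\ge n}i^{d-1}\e^{-c_0i}.
\]
Letting first $t\to\infty$ along the subsequence and then $n\to\infty$, we find $\nu[\phi_n]\to v$.

On the other hand, $\nu[\phi_n]=(2\lambda-1)\,\mu^+[\phi_n]$, and $\mu^+[\phi_n]\to1$. Indeed, under $\mu^+$, with probability tending to one the box $\Lambda_n$ is good and the infinite cluster meets $\Lambda_{n/2}$. On this event $\chi_n(0)=1$. Therefore $2\lambda-1=v$ for every limit point, and $\mu_t$ converges.

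\emph{Step 3: ergodic initial laws.} If $\mu$ is ergodic, then so is $\mu_t$, because it is a factor of the product of $\mu$ with an i.i.d.\ field. Recall that $g_{k,y}$ factorizes for $|y|>2k$. By the mean ergodic theorem, the average of $G_y(2^j)$ over $y\in\Lambda_n$ thus tends to $G(2^j)^2$ as $n\to\infty$. Now \eqref{eq:LRO} gives $G(2^j)^2\ge1-W_j$. Hence $v^2=1$, that is, $\lambda\in\{0,1\}$.
\end{proof}

\subsection{Proof of the bound on the domain walls}\label{sec:walls}

We have to exclude that the excess free energy hides somewhere other than in the walls. Let $X^+$ and $X^-$ denote the processes started from all plus and all minus, and put
\[
m_\tau=\Ee\big[X^+_\tau(\cW)(0)\big],\qquad\Delta(\tau)=m_\tau-m_*\ge0 .
\]
The next lemma is valid in every dimension.

\begin{lemma}[Free energy is controlled by the correlation deficit]\label{lem:deficit}
For all $\nu\in\cP$, $\tau\ge1$ and $R\ge2A\tau+3$,
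\[
h(\nu S_\tau)\le C\tau^{d+1}\big(\kappa_R(\nu S_\tau)+\Delta(\tau)+\e^{-\tau}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
We first check that in the plane $\Delta(\tau)$ decays faster than any power of $\tau$. By monotonicity, $m_\tau$ is at most the corresponding magnetization for the dynamics in $\Lambda_n$ with plus boundary condition. We use two known facts about this box, both valid for all $\beta>\beta_c$.
\begin{itemize}
\item Its mixing time is at most $n^{C\log n}$. See \cite[Corollary 2]{LMST13}, and Section 2.1 there for general rates.
\item Its equilibrium magnetization at the origin exceeds $m_*$ by at most $C\e^{-n/C}$. Indeed, by the FKG inequality the difference is at most twice the $\mu^+$-probability that a path of minus spins joins the origin to the boundary of $\Lambda_n$, and this probability decays exponentially \cite{CCS87}.
\end{itemize}
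Take $n$ of order $(\log\tau)^2$. For large $\tau$ the mixing time is then at most $\sqrt\tau$, and so $\Delta(\tau)\le C\exp(-(\log\tau)^2/C)$.

Now let $t\in[T,T^2]$ be a time satisfying \eqref{eq:goodtime}. Apply Lemma~\ref{lem:deficit} with $\tau=t^{a/4}$, $\nu=\mu_{t-\tau}$ and $R=t^a$. For large $T$ we obtain
\[
\kappa_{t^a}(\mu_t)\ge C^{-1}t^{-1/2-3a/4}(\log t)^{-\gamma-1}-\Delta(\tau)-\e^{-\tau}\ge t^{-1/2-a}.\qedhere
\]
\end{proof}

\begin{remark}
With the polynomial mixing time of \cite{GG26} in place of \cite{LMST13}, one may take for $\tau$ and $R$ powers of $\log t$. The proof also gives Theorem~\ref{thm:walls} in any dimension in which $\Delta(\tau)$ decays faster than every power.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:deficit}]
The idea is to couple $\nu S_\tau$ with a patchwork of the two pure phases. Abbreviate
\[
\alpha=\kappa_R(\nu S_\tau)+\Delta(\tau)+\e^{-\tau}.
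\]

\emph{Step 1: a field of labels.} Let $\eta$ have law $\nu$, and let $u(x)$ be the expected spin at $x$ at time $\tau$ given $\eta$. By monotonicity and spin-flip symmetry, $|u(x)|\le m_\tau$. Put $\ell(x)=+$ if $u(x)\ge0$, and $\ell(x)=-$ otherwise.

Let $2A\tau<|z|\le R$. By (FS), the conditional covariance of the spins at $0$ and $z$ at time $\tau$, given $\eta$, is at most $C\e^{-\tau}$ in absolute value. Since $m_\tau^2-m_*^2\le2\Delta(\tau)$, it follows that
\[
\Ee\big[m_\tau^2-u(0)u(z)\big]\le C\alpha .
\]
The integrand is always at least $m_*(m_\tau-|u(0)|)\ge0$, and it is at least $m_*^2$ if $\ell(0)\ne\ell(z)$. Use this with $z=\lfloor R\rfloor e_i$ and with $z=(\lfloor R\rfloor-1)e_i$. Translation invariance then gives
\begin{equation}\label{eq:labels}
\Ee\big[m_\tau-|u(0)|\big]\le C\alpha,\qquad\Pp\big(\ell(0)\ne\ell(e_i)\big)\le C\alpha,\qquad i=1,\dots,d .
\end{equation}

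\emph{Step 2: the coupling.} Take two noises $\cW^+,\cW^-$ and two configurations $\eta^+,\eta^-$ with laws $\mu^+,\mu^-$, all four independent of each other and of $\eta$. Define a noise $\cW$ by $\cW_x=\cW_x^{\ell(x)}$. Given $\eta$, it has the usual law. Set
\[
X=X_\tau^\eta(\cW),\qquad\xi^\pm=X_\tau^{\eta^\pm}(\cW^\pm),\qquad Z(x)=\xi^{\ell(x)}(x).
\]
Then $X$ has law $\nu S_\tau$. The fields $\xi^+,\xi^-,\ell$ are independent, and $\xi^\pm$ has law $\mu^\pm$. The pair $(X,Z)$ is translation-invariant.

Condition on $\eta$, and suppose that $\ell\equiv+$ on $\Lambda_{A\tau}$. We compare spins at the origin.
\begin{itemize}
\item We have $X\le X_\tau^+(\cW)$, so these two differ with probability $(m_\tau-|u(0)|)/2$.
\item The noises $\cW$ and $\cW^+$ agree on $\Lambda_{A\tau}$. By (FS), $X_\tau^+(\cW)$ and $X_\tau^+(\cW^+)$ differ with probability at most $\e^{-\tau}$.
\item We have $X_\tau^+(\cW^+)\ge\xi^+$, so these two differ with probability $\Delta(\tau)/2$.
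\end{itemize}
The case $\ell\equiv-$ is symmetric. By \eqref{eq:labels}, the probability that $\ell$ is not constant on $\Lambda_{A\tau}$ is at most $C\tau^d\alpha$. Altogether,
\begin{equation}\label{eq:mismatch}
q:=\Pp\big(X(0)\ne Z(0)\big)\le C\tau^d\alpha .
\end{equation}

\emph{Step 3: the free energy of the patchwork.} For finite $B\subset\Z^d$, let $\pi_B$ be the Ising measure on $B$ with free boundary condition. Let $|\partial B|$ be the number of edges with exactly one endpoint in $B$. By the DLR equations, the marginal on $B$ of any Gibbs measure has a density between $\e^{-2\beta|\partial B|}$ and $\e^{2\beta|\partial B|}$ with respect to $\pi_B$.

Put $B_\pm=\{x\in\Lambda_n:\ell(x)=\pm\}$. Given $\ell$, the restriction of $Z$ to $\Lambda_n$ has law $\mu^+_{B_+}\otimes\mu^-_{B_-}$. Moreover $\pi_{B_+}\otimes\pi_{B_-}\le\e^{2\beta|\partial B_+|}\pi_{\Lambda_n}$. Combining these bounds,
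\[
\mu^+_{B_+}\otimes\mu^-_{B_-}\le\exp\Big(4\beta\big(|\partial B_+|+|\partial B_-|+|\partial\Lambda_n|\big)\Big)\,\mu^+_{\Lambda_n}.
\]
By \eqref{eq:labels} we have $\Ee|\partial B_\pm|\le C\alpha|\Lambda_n|+|\partial\Lambda_n|$. Convexity of the relative entropy now shows that the law $\nu_Z$ of $Z$ satisfies $h(\nu_Z)\le C\alpha$.

\emph{Step 4: from $Z$ to $X$.} The specific energies of $X$ and $Z$ differ by at most $Cq$. On any box, each of the two fields is determined by the other together with the set of disagreements. So their specific entropies differ by at most the entropy of a Bernoulli variable with mean $q$, which is at most
\[
q\log(\e/q)\le\tau q+\e^{-\tau}.
\]
By \eqref{eq:h} and \eqref{eq:mismatch}, we conclude that $h(\nu S_\tau)\le h(\nu_Z)+C\tau q+\e^{-\tau}\le C\tau^{d+1}\alpha$.
\end{proof}

\subsection*{Disclosure of AI use}
The results, proofs and text of this note were produced by an AI system, taking \cite{KS26} as the starting point.

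\begin{thebibliography}{LMST13}

\bibitem[AC79]{AC79} S.~M. Allen and J.~W. Cahn. A microscopic theory for antiphase boundary motion and its application to antiphase domain coarsening. \emph{Acta Metall.}, 27:1085--1095, 1979.

\bibitem[BM02]{BM02} T.~Bodineau and F.~Martinelli. Some new results on the kinetic Ising model in a pure phase. \emph{J. Stat. Phys.}, 109:207--235, 2002.

\bibitem[Bod05]{Bod05} T.~Bodineau. Slab percolation for the Ising model. \emph{Probab. Theory Related Fields}, 132:83--118, 2005.

\bibitem[Bod06]{Bod06} T.~Bodineau. Translation invariant Gibbs states for the Ising model. \emph{Probab. Theory Related Fields}, 135:153--168, 2006.

\bibitem[Bra94]{Bra94} A.~J. Bray. Theory of phase-ordering kinetics. \emph{Adv. Phys.}, 43:357--459, 1994.

\bibitem[CCS87]{CCS87} J.~T. Chayes, L.~Chayes, and R.~H. Schonmann. Exponential decay of connectivities in the two-dimensional Ising model. \emph{J. Stat. Phys.}, 49:433--445, 1987.

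\bibitem[CM04]{CM04} O.~Couronn\'e and R.~J. Messikh. Surface order large deviations for 2D FK-percolation and Potts models. \emph{Stochastic Process. Appl.}, 113:81--99, 2004.

\bibitem[CMST11]{CMST11} P.~Caputo, F.~Martinelli, F.~Simenhaus, and F.~L. Toninelli. ``Zero'' temperature stochastic 3D Ising model and dimer covering fluctuations: a first step towards interface mean curvature motion. \emph{Comm. Pure Appl. Math.}, 64:778--831, 2011.

\bibitem[CSS95]{CSS95} L.~Chayes, R.~H. Schonmann, and G.~Swindle. Lifshitz' law for the volume of a two-dimensional droplet at zero temperature. \emph{J. Stat. Phys.}, 79:821--831, 1995.

\bibitem[DGR20]{DGR20} H.~Duminil-Copin, S.~Goswami, and A.~Raoufi. Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. \emph{Comm. Math. Phys.}, 374:891--921, 2020.

\bibitem[Geo11]{Geo11} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, second edition, 2011.

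\bibitem[GG26]{GG26} S.~Ganguly and R.~Gheissari. Polynomial mixing for 2D Ising with plus boundary conditions. arXiv:2611.31180, 2026.

\bibitem[Gri06]{Gri06} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem[GS26]{GS26} R.~Gheissari and A.~Sly. Rapid phase ordering of Ising dynamics on $\Z^2$. arXiv:2605.08052, 2026.

\bibitem[Han96]{Han96} K.~Handa. Entropy production per site in (nonreversible) spin-flip processes. \emph{J. Stat. Phys.}, 83:555--571, 1996.

\bibitem[Hol71]{Hol71} R.~Holley. Free energy in a Markovian model of a lattice spin system. \emph{Comm. Math. Phys.}, 23:87--99, 1971.

\bibitem[HS77]{HS77} R.~A. Holley and D.~W. Stroock. In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state. \emph{Comm. Math. Phys.}, 55:37--45, 1977.

\bibitem[KO02]{KO02} R.~V. Kohn and F.~Otto. Upper bounds on coarsening rates. \emph{Comm. Math. Phys.}, 229:375--395, 2002.

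\bibitem[KS26]{KS26} J.~K\"oppl and Y.~Steenbeck. Asymptotically complete free-energy dissipation: a coarse MLSI holds at any positive temperature. arXiv preprint, August 2026.

\bibitem[Lif62]{Lif62} I.~M. Lifshitz. Kinetics of ordering during second-order phase transitions. \emph{Sov. Phys. JETP}, 15:939--942, 1962.

\bibitem[Lig85]{Lig85} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem[LMST13]{LMST13} E.~Lubetzky, F.~Martinelli, A.~Sly, and F.~L. Toninelli. Quasi-polynomial mixing of the 2D stochastic Ising model with ``plus'' boundary up to criticality. \emph{J. Eur. Math. Soc.}, 15:339--386, 2013.

\bibitem[LST14]{LST14} H.~Lacoin, F.~Simenhaus, and F.~L. Toninelli. Zero-temperature 2D stochastic Ising model and anisotropic curve-shortening flow. \emph{J. Eur. Math. Soc.}, 16:2557--2615, 2014.

\bibitem[Pis96]{Pis96} \'A.~Pisztora. Surface order large deviations for Ising, Potts and percolation models. \emph{Probab. Theory Related Fields}, 104:427--466, 1996.

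\bibitem[Rao20]{Rao20} A.~Raoufi. Translation-invariant Gibbs states of the Ising model: general setting. \emph{Ann. Probab.}, 48:760--777, 2020.

\bibitem[SFS18]{SFS18} N.~Shiraishi, K.~Funo, and K.~Saito. Speed limit for classical stochastic processes. \emph{Phys. Rev. Lett.}, 121:070601, 2018.

\end{thebibliography}

\end{document}
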